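\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\Id}{Id}
\newcommand{\RotR}{\Rot_{\IR}}
\newcommand{\TR}{T_{\IR}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Li}{\mathcal{C}_1(T)}
\newcommand{\modi}{\textup{(mod~1)}}

\title{A short proof of the rotation interval theorem\\
for graph maps of degree~1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alsed\`a and Ruette proved that, for a continuous map of degree $1$ on
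a graph with a single loop, the rotation numbers of the points of the
loop fill a compact interval, and that each rational in this interval
is realised by a periodic point. We give a short, self-contained proof
in the full generality of the original.

The hard case is that of a rational endpoint. We reduce it to the fact
that a lifting with a bounded orbit has a periodic point, and we derive
this fact from the fixed point property of increasing maps of an arc.
\end{abstract}

\section*{Introduction}

The rotation numbers of a continuous circle map of degree one form a
compact interval, and this interval governs the periods of the map (see
Ito \cite{Ito}, Misiurewicz \cite{Mis} and the book \cite{ALM}).
Alsed\`a and Ruette \cite{AR} carried rotation theory over to graphs
with a single loop and, more generally, to \emph{lifted spaces}, which
consist of a line $\IR$ with compact branches attached periodically.
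Their main theorem describes the set $\RotR(F)$ of rotation numbers of
points of $\IR$, and comes in two parts:
\begin{itemize}
\item on any lifted space, $\RotR(F)$ is a compact interval whose
interior rationals are realised by periodic {\modi} points of $\IR$
\cite[Theorem~3.1]{AR};
\item when the branches are finite graphs, possibly with loops,
rational endpoints are also realised by periodic {\modi} points
\cite[Theorem~5.18]{AR}.
\end{itemize}
On the way to the second part they show that no new rotation number
appears on the closure of $\bigcup_{n\ge0}F^n(\IR)$
\cite[Theorem~5.7]{AR}. (These are Theorems~2, 7 and~6, respectively,
of the arXiv version.)

These results are the starting point of the work of Ruette on the graph
$\sigma$ \cite{R1} and on sun graphs \cite{R2}, and of the study of
periods in \cite{AR2}. All three papers quote them from \cite{AR}. In
\cite{R1} the endpoint argument is also adapted to orbits that stay in
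the translates of a single interval. We know of no proof of the general
theorem other than the original one.

That proof is long. Its first part uses the rotation theory of circle
maps, a calculus of positive coverings and a concatenation of rapidly
growing blocks. Its second part shows that, in the absence of periodic
points, all orbits drift with positive speed. This requires a theory of
direct paths to infinity and of their comparability, a metric counting
argument that bounds the time an orbit can spend without advancing, and
a speed estimate in three cases.

Here we prove the three statements in full, as
Theorems~\ref{theo:interval}, \ref{theo:closure} and~\ref{theo:rational},
without these tools. The endpoints of $\RotR(F)$ are obtained by
subadditivity, which also gives a one-sided bound on the deviation of
orbits from linear motion. By compactness, each endpoint is then the
rotation number of an orbit with bounded deviation. For an endpoint
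$p/q$, this means that $F^q-p$ has a compact invariant set. We consider
a \emph{fixed finite} family of arcs joining this set to a distant point
of $\IR$, and show that each of them covers one of the family in an
order preserving way. Hence one of them covers itself under an iterate,
and it contains a periodic point.

No result of \cite{AR} is used, but several ideas come from there:
following a chain of intervals to realise a rotation number (which
\cite{AR} traces to \cite{Ito}), choosing a fixed point at which the
retracted map is not locally constant, and erasing the loops of a path
so as to be left with finitely many routes. Lemma~\ref{lem:boundary} is
a reworking of \cite[Subsection~5.1]{AR}. The compactness argument in
Lemma~\ref{lem:bounded} is a standard one, in the spirit of a lemma of
Peres \cite{Per} (see also \cite{Ral}). Our map on a finite family of
arcs is reminiscent of Baldwin's type of a periodic orbit on a star
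\cite{Bal}, and the last step is the argument of Knaster and Tarski
\cite{Tar}. What is new is the passage through a bounded orbit
(Lemma~\ref{lem:bounded}) and the way a periodic point is extracted from
it (Proposition~\ref{prop:periodic}).

Section~\ref{sec:def} contains the definitions and one elementary lemma.
Section~\ref{sec:interval} deals with arbitrary lifted spaces, and
Section~\ref{sec:graphs} with those whose branches are graphs.

\section{Definitions and first properties}\label{sec:def}

\subsection{Lifted spaces}

We begin by recalling the setting of \cite{AR}.

\begin{defi}
A \emph{lifted space} is a connected metric space $T$ containing a copy
of the real line, denoted by $\IR$, together with a homeomorphism of
$T$, written $x\mapsto x+1$, that extends the unit translation of $\IR$.
The closures of the components of $T\setminus\IR$ are the
\emph{branches}. Each branch is required to be compact and to meet $\IR$
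at exactly one point, and only finitely many branches may meet $[0,1]$.
The \emph{retraction} $r\colon T\to\IR$ is the identity on $\IR$ and
collapses each branch to the point where it meets $\IR$.

We call $T$ an \emph{infinite graph} if $r^{-1}([0,1])$ is a finite
topological graph.
\end{defi}

As in \cite{AR}, the topology is that of an unwound space: the compact
sets $r^{-1}([n,n+1])$ form a locally finite family or, equivalently,
$r$ is continuous. Thus $r$ is locally constant on $T\setminus\IR$, it
satisfies $r(x+1)=r(x)+1$, and $T/\IZ$ is compact. A subset of $T$ is
called \emph{bounded} if its image under $r$ is bounded; its closure is
then compact.

The basic example of an infinite graph is the universal covering of a
finite graph with a single loop, $\IR$ being the preimage of the loop.

\subsection{Maps of degree 1, displacements and rotation numbers}

Let $\Li$ be the set of continuous maps $F\colon T\to T$ such that
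$F(x+1)=F(x)+1$ for all $x$. A point $x$ is \emph{periodic \modi} if
$F^n(x)\in x+\IZ$ for some $n\ge1$. In the basic example, these are the
liftings of the graph maps of degree $1$ and of their periodic points.

For $F\in\Li$ we consider the displacements
\[
\Delta_n(x):=r(F^n(x))-r(x).
\]
They are continuous and $1$-periodic, and
$\Delta_{n+k}=\Delta_n+\Delta_k\circ F^n$. We write $\Delta:=\Delta_1$
and $L:=\max_T|\Delta|$, so that $|\Delta_n|\le nL$. We also set
\[
[a_n,b_n]:=\Delta_n(\IR)
\qquad\text{and}\qquad
F^r_n:=r\circ F^n|_{\IR}\in\mathcal{C}_1(\IR).
\]

\begin{defi}
The \emph{upper} and \emph{lower rotation numbers} of $x\in T$ are the
upper and lower limits of $\Delta_n(x)/n$. If they agree, their common
value is the \emph{rotation number} $\rho_F(x)$. For $A\subset T$, the
sets of upper rotation numbers, of lower rotation numbers and of
rotation numbers of points of $A$ are denoted by $\Rot^+_A(F)$,
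$\Rot^-_A(F)$ and $\Rot_A(F)$. The subscript is dropped when $A$ is the
whole space.
\end{defi}

Note that $F^n(x)=x+k$ with $k\in\IZ$ implies $\rho_F(x)=k/n$. The
following lemma contains all that we need about coverings of intervals.

\begin{lemm}\label{lem:cover}
Let $T$ be a lifted space, $F\in\Li$ and $n\ge1$, and let $J\subset\IR$
be a compact interval.
\begin{enumerate}[(a)]
\item If $K\subset T$ is connected and $r(K)$ is not a single point,
then $r(K)\subset K$.
\item If $J$ has length at least $1$, then so does the interval
$F^r_n(J)$, and $F^r_n(J)\subset F^n(J)$.
\item If $J$ has length $1$ and $u\in[a_n,b_n]$, then
$J+u'\subset F^n(J)$ for some real $u'$ with $|u'-u|\le1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that $t\in r(K)\setminus K$. The non empty set $K\cap r^{-1}(t)$
is closed in $K$, and it is open in $K$ because it misses $\IR$. So it
equals $K$, which proves (a).

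For (b), note that $J$ contains two points $x$ and $x+1$, whose images
under $F^r_n$ differ by $1$, and apply (a) to $K=F^n(J)$.

For (c), choose $x\in J$ with $\Delta_n(x)=u$. By (b), the interval
$F^r_n(J)\subset F^n(J)$ contains a translate $J+u'$ of $J$ that
contains $x+u$. Since $J+u$ also contains $x+u$, we have $|u'-u|\le1$.
\end{proof}

\section{The rotation interval}\label{sec:interval}

In this section we prove the part of the theorem that holds on every
lifted space.

\begin{theo}[{\cite[Theorem~3.1]{AR}}]\label{theo:interval}
Let $T$ be a lifted space and $F\in\Li$.
\begin{enumerate}[(a)]
\item The sets $\RotR(F)$, $\RotR^+(F)$ and $\RotR^-(F)$ are equal to
one and the same non empty compact interval $[a,b]$.
\item Each $\alpha\in[a,b]$ is the rotation number of a point $x\in\IR$
whose orbit returns to $\IR$ infinitely often.
\item Each rational in $(a,b)$ is the rotation number of a periodic
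{\modi} point of $\IR$.
\item $[a,b]=\Clos\bigl(\bigcup_{n\ge1}\frac1n\Rot(F^r_n)\bigr)$.
\end{enumerate}
\end{theo}

We first identify $a$ and $b$, by means of Fekete's lemma \cite{Fek}: if
a real sequence satisfies $c_{n+k}\le c_n+c_k$ for all $n,k\ge1$, then
$c_n/n$ tends to $\inf_n c_n/n$.

\begin{lemm}\label{lem:fekete}
The limits $a:=\lim a_n/n$ and $b:=\lim b_n/n$ exist, and
\begin{equation}\label{eq:dev}
na-2\le\Delta_n(x)\le nb+2\qquad\text{for all $x\in\IR$ and $n\ge1$.}
\end{equation}
\end{lemm}

\begin{proof}
Apply Lemma~\ref{lem:cover}(c) with $J=[0,1]$ and $u=a_n$. The interval
$J+u'$ contains a point $y$ with $\Delta_k(y)=a_k$, and $y=F^n(x)$ for
some $x\in J$. Since $y-x\le u'+1\le a_n+2$,
\[
a_{n+k}\le\Delta_n(x)+\Delta_k(y)\le a_n+a_k+2 .
\]
By Fekete's lemma, $(a_n+2)/n$ tends to its infimum, which is at least
$-L$. This gives the assertions on $a$. Those on $b$ are symmetric.
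\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:interval}]
Let $a\le b$ be as in Lemma~\ref{lem:fekete}. By \eqref{eq:dev}, the
three sets in (a) lie in $[a,b]$. So (a) follows from (b).

To prove (b), let $u_n$ be the point of $[a_n,b_n]$ closest to
$n\alpha$; then $u_n/n\to\alpha$. Starting with $J_0=[0,1]$,
Lemma~\ref{lem:cover}(c) gives intervals
\[
J_n=J_{n-1}+u'_n\subset F^n(J_{n-1}),\qquad |u_n'-u_n|\le1 .
\]
Set $t_n=1+2+\dots+n$. The sets
$\{x\in J_0: F^{t_i}(x)\in J_i\text{ for }1\le i\le n\}$ are compact,
non empty and nested, so they have a common point $x$. Then
$F^{t_n}(x)\in\IR$ for all $n$ and, for $t_n\le k<t_{n+1}$,
\[
\Delta_k(x)=\Delta_{t_n}(x)+O(n)=u_1+\dots+u_n+O(n)=k\alpha+o(n^2).
\]
As $k\ge n^2/2$, we get $\rho_F(x)=\alpha$.

To prove (c), let $p/q\in(a,b)$. Choose a multiple $n$ of $q$ such that
$a_n<np/q<b_n$, and set $G=F^n-np/q$. The periodic function
$t\mapsto r(G(t))-t$ takes both signs on $\IR$, so it is negative at
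some $x$ and positive at some $y>x$. Let $z$ be its last zero in
$[x,y]$. For $t\in(z,y]$ we have $r(G(t))>t>z=r(G(z))$. Thus $r\circ G$
is not constant near $z$, which forces $G(z)\in\IR$. Hence $G(z)=z$,
that is, $F^n(z)=z+np/q$.

Finally we prove (d). Let $x\in\IR$ and $J=[x,x+1]$. By
Lemma~\ref{lem:cover}(b) and induction, $(F^r_n)^k(J)\subset F^{nk}(J)$
for all $k$, and therefore
\[
a_{nk}\le (F^r_n)^k(x)-x\le b_{nk}+1 .
\]
This shows that $\frac1n\Rot(F^r_n)\subset[a,b]$, with equality if
$a=b$. If $a<b$, the point $z$ found above shows that each rational in
$(a,b)$ belongs to $\frac1n\Rot(F^r_n)$ for some $n$.
\end{proof}

\section{Infinite graphs}\label{sec:graphs}

In this section we treat the endpoints of $\RotR(F)=[a,b]$. From now on
$T$ is an infinite graph and $F\in\Li$.

We fix a translation invariant set of \emph{vertices}, finite \modi,
that cuts $T$ into \emph{edges}. Each edge is an arc joining two
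distinct vertices, and its \emph{interior} (the edge minus these two
points) is open in $T$ and contains no vertex. There are finitely many
edges \modi.

\subsection{The closure of the orbit of $\IR$}

Our first task is to find a closed invariant set that contains $\IR$ and
carries no new rotation numbers. Set
\[
Z_n:=F^n(\IR),\qquad \TR:=\bigcup_{n\ge0}Z_n,\qquad \Tb:=\Clos(\TR).
\]
Each $Z_n$ is connected and translation invariant. It is closed, being
the locally finite union of the integer translates of $F^n([0,1])$.
Lemma~\ref{lem:cover}(a) gives $Z_1\supset r(Z_1)=\IR$, and hence
$Z_{n+1}\supset Z_n$ for all $n$.

If $K\supset\IR$ is connected and $e$ is an edge, then $e\setminus K$ is
a (possibly empty) interval, because two points of $e$ separate the part
of $e$ between them from the rest of $T$. In particular, the closed
connected set $\Tb$ meets each edge in at most two closed intervals, so
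it is itself an infinite graph. Clearly $F(\Tb)\subset\Tb$.

\begin{lemm}\label{lem:boundary}
Every $z\in\Tb\setminus\TR$ is periodic {\modi}, and
$\rho_F(z)\in[a,b]$.
\end{lemm}

\begin{proof}
The sets $E_n:=\Clos(\TR\setminus Z_n)$ decrease to a translation
invariant set $E$, which contains $z$ because each $Z_n$ is closed.

We claim that $E$ is finite \modi. Identify an edge $e$ with $[0,1]$. If
one of the nested intervals $e\setminus Z_n$ is empty, then $E$ misses
the interior of $e$. Otherwise their endpoints $u_n\le v_n$ converge to
some $u\le v$, and
$e\cap(\TR\setminus Z_n)\subset[u_n,u]\cup[v,v_n]$. So the interior of
$e$ contains at most two points of $E$, and the claim follows.

Each point of $\TR\setminus Z_{n+1}$ has a preimage in
$\TR\setminus Z_n$. Since preimages of bounded sets are bounded, passing
to the limit gives $F(E)\supset E$. Hence $F$ permutes the finite set
$E/\IZ$, and $z$ is periodic \modi. Replacing $F$ by $F^k$ does not
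change $\TR$ or $E$, and it multiplies $a$, $b$ and $\rho_F(z)$ by $k$.
So we may assume that $F(x)\in x+\IZ$ for all $x\in E$. Set
$p:=\Delta(z)=\rho_F(z)\in\IZ$.

Fix $\eps\in(0,1/2)$. Let $U$ be the set of points $x$ such that
$\Delta(x)$ and $\Delta(F(x))$ are both at distance less than $\eps$
from the same integer. It is open and translation invariant, and it
contains $E$. By compactness of $T/\IZ$, it contains $E_N$ for some $N$.

Since $z\in E$, there are arbitrarily large $n$ for which some
$y\in Z_n\setminus Z_{n-1}$ satisfies $|\Delta(y)-p|<\eps$. Write
$y=F^n(x)$ with $x\in\IR$. For $N<i\le n$ the point $F^i(x)$ is not in
$Z_N$, because $y\notin Z_{n-1}$; thus it lies in $U$. Descending
induction from $i=n$ now gives $|\Delta(F^i(x))-p|<\eps$ for
$N<i\le n$. Summing, we obtain
\[
|\Delta_n(x)-np|\le n\eps+2L(N+1).
\]
Comparing with \eqref{eq:dev} and letting $n\to\infty$, we get
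$a-\eps\le p\le b+\eps$. As $\eps$ is arbitrary, $p\in[a,b]$.
\end{proof}

\begin{theo}[{\cite[Theorem~5.7]{AR}}]\label{theo:closure}
Let $T$ be an infinite graph and $F\in\Li$. Then the sets
$\Rot_{\Tb}(F)$, $\Rot^+_{\Tb}(F)$ and $\Rot^-_{\Tb}(F)$ are all equal
to $\RotR(F)$.
\end{theo}

\begin{proof}
A point of $\TR$ has the same upper and lower rotation numbers as some
point of $\IR$. So the result follows from
Theorem~\ref{theo:interval}(a) and Lemma~\ref{lem:boundary}.
\end{proof}

\subsection{Bounded orbits and the endpoints of $\RotR(F)$}

We now produce an orbit of bounded deviation at each endpoint, rational
or not, and then show that bounded orbits force periodic points.

\begin{lemm}\label{lem:bounded}
For $\alpha\in\{a,b\}$ there is a point $x\in\Tb$ such that the sequence
$\Delta_n(x)-n\alpha$ is bounded.
\end{lemm}

\begin{proof}
By symmetry we may take $\alpha=a$. The sequence $\Delta_n(x)-na$ is
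bounded below for every $x\in\Tb$: this follows from \eqref{eq:dev} if
$x\in\TR$, and from Lemma~\ref{lem:boundary} otherwise.

Suppose that it is bounded above for no $x\in\Tb$. Then the open,
translation invariant sets $\{x:\Delta_n(x)>na+1\}$, $n\ge1$, cover
$\Tb$. By compactness of $\Tb/\IZ$, those with $n\le N$ suffice, for
some $N$. So every orbit in $\Tb$ splits into consecutive pieces, each
having some length $n\le N$ and a displacement greater than
$na+1\ge n(a+1/N)$. All upper rotation numbers on $\Tb$ are then at
least $a+1/N$, which contradicts $a\in\RotR(F)$.
\end{proof}

\begin{prop}\label{prop:periodic}
Let $T$ be an infinite graph. If $G\in\Li$ has a bounded forward orbit,
then $G^n(z)=z$ for some $z\in T$ and $n\ge1$.
\end{prop}

\begin{proof}
The closure $M$ of the orbit is compact and $G(M)\subset M$. Take
$w\in\IR$ lying on no branch, so that $r^{-1}(w)=\{w\}$. If
$r(G(w))=w$, then $w$ is fixed and we are done. Otherwise, after
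translating $w$ by a suitable integer, we may assume that $w$ lies
strictly between the set $r(M)$ and the point $r(G(w))$. Then
\begin{equation}\label{eq:sep}
\text{every connected set that meets $M$ and contains $G(w)$ contains
$w$.}
\end{equation}

We add finitely many vertices: first $w$, and then the first and last
points of $M$ on each edge that meets $M$. After this subdivision, an
edge whose interior meets $M$ has both endpoints in $M$.

Call \emph{bridge} an arc from a vertex $v\in M$ to $w$, ordered from
$v$ to $w$. Bridges exist, and there are finitely many of them. Indeed,
$M$ contains finitely many vertices, and an arc from $v$ to $w$ is a
union of edges contained in $r^{-1}(J)$, where $J$ is the interval with
endpoints $r(v)$ and $w$ (to leave this set and come back, it would have
to pass twice through an endpoint of $J$).

\medskip\noindent\textbf{Claim.}
\emph{For every bridge $I$ there are a bridge $I'$ and an increasing,
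not necessarily continuous, map $s\colon I'\to I$ such that
$G\circ s=\Id$.}

\medskip
We obtain $I'$ by erasing the loops of the path $G|_I$. By
\eqref{eq:sep}, $G(t^*)=w$ for some $t^*\in I$. In this construction
only points $t\le t^*$ of $I$ are considered. Let $t_0$ be the last
point mapped into $M$. Then $v_0:=G(t_0)$ is a vertex, since otherwise
the path would later reach an endpoint of the edge containing $v_0$, and
this endpoint is in $M$.

Suppose that $t_i$ is the last point mapped to a vertex $v_i\ne w$. Let
$t_i'$ be the first point after $t_i$ that is mapped to a vertex, call
this vertex $v_{i+1}$, and let $t_{i+1}\ge t_i'$ be the last point
mapped to $v_{i+1}$. Then $G$ maps $[t_i,t_i']$ onto an edge $e_i$ with
endpoints $v_i$ and $v_{i+1}$. The vertices $v_0,v_1,\dots$ are
distinct, because $v_i$ is not visited after $t_i$, and they lie in the
compact set $G(I)$. So the process stops with some $v_k=w$, and
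$I':=e_0\cup\dots\cup e_{k-1}$ is a bridge.

Set $s(v_0)=t_0$ and, for $y\in e_i\setminus\{v_i\}$, let $s(y)$ be the
first point of $[t_i,t_i']$ that is mapped to $y$. By the intermediate
value theorem, $s$ is increasing on $e_i\setminus\{v_i\}$, with values
in $(t_i,t_i']$. As $t_i'\le t_{i+1}$, it is increasing on $I'$. This
proves the claim.

\medskip
Starting from any bridge, apply the claim repeatedly. Some bridge $I$
occurs twice, say $n$ steps apart, and composition gives an increasing
map $s\colon I\to I$ with $G^n\circ s=\Id$. Let
\[
z:=\sup\{t\in I: t\le s(t)\}.
\]
The set contains the first point of $I$, and each of its elements
satisfies $t\le s(t)\le s(z)$. Hence $z\le s(z)$. Then
$s(z)\le s(s(z))$, so $s(z)$ belongs to the set and $s(z)\le z$.
Therefore $s(z)=z$, and $G^n(z)=G^n(s(z))=z$.
\end{proof}

We can now complete the proof of the theorem of Alsed\`a and Ruette.

\begin{theo}[{\cite[Theorems~3.1 and~5.18]{AR}}]\label{theo:rational}
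Let $T$ be an infinite graph and $F\in\Li$. Every rational
$p/q\in\RotR(F)$, endpoints included, is the rotation number of a
periodic {\modi} point of $\Tb$.
\end{theo}

\begin{proof}
By Theorem~\ref{theo:interval}(c) we may assume that $p/q\in\{a,b\}$. By
Lemma~\ref{lem:bounded}, the map $G=F^q-p$ has a bounded orbit in $\Tb$.
Proposition~\ref{prop:periodic}, applied to $G$ on the infinite graph
$\Tb$, gives $z\in\Tb$ and $n\ge1$ such that $F^{nq}(z)=z+np$.
\end{proof}

\begin{rema}
The examples in \cite[Section~6]{AR} show that, at an endpoint, the
periodic {\modi} point cannot always be taken in $\IR$, and that it may
fail to exist when the branches are discs instead of graphs.
\end{rema}

\end{document}
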